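\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\begin{document}
\title{\bf Deterministically Broadcasting Genuine Multipartite Entanglement into any number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every genuinely entangled pure state of $N$ parties can be broadcast into any number $n$ of genuinely entangled $N$-qubit states, with the $n$ qubits of each party fully separable. The protocol is local and deterministic, and uses no communication. For W-type states a single explicit machine makes every set of output qubits genuinely entangled unless it belongs to one party. For mixed states we give a criterion for unlimited broadcasting which is exact outside a set of measure zero. For Werner states it gives the threshold visibility $(\sqrt5-1)/2$, optimal over all local machines with qubit outputs.
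\end{abstract}

\section{Introduction}
An unknown quantum state cannot be duplicated exactly [1], but it can be copied approximately, for instance by the Bu\v zek-Hillery (B-H) machine [2], which is the best universal one [3]. When distant parties run such machines on their shares of an entangled state, they may end up with several weaker entangled states. This is called broadcasting of entanglement. It succeeds if the non-local outputs are entangled while the local outputs are separable.

Bu\v zek et al.\ [4] broadcast one entangled pair into two with the B-H machine. Bandyopadhyay and Kar [5] found that local universal cloners cannot give three pairs. Ghiu [6] considered asymmetric cloners, and Adhikari et al.\ [7] state dependent ones. Chatterjee et al.\ [8] treated mixed two-qubit inputs, and Jain et al.\ [9] studied $1\to3$ broadcasting and searched numerically for unitaries that outperform cloners. Arbitrarily many outputs have been reached for two parties. Bru\ss\ [10] split one side of a pure entangled pair into any number of branches, and Mondal et al.\ [11] transferred entanglement sequentially from a maximally entangled pair to arbitrarily many pairs.

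For three parties, Tong and Kuang [12] applied cloners to the GHZ state, and Adhikari and Choudhury [13] added measurements of the machines, with secretly exchanged results. Chakrabarty and Choudhury [14] applied two rounds of this procedure to a W-type state $\alpha\ket{001}+\beta\ket{010}+\gamma\ket{100}$ and found an entangled state on five of the nine output qubits. The measurement record they treat has probability $\frac4{27}\cdot\frac29=\frac8{243}$. Moreover, their nine-qubit state (Eq.~(7) of [14]) is again of W type. All its pairs are therefore entangled, including the local ones, and the final single-qubit unitaries cannot change this. Recently Roy, Munro and Gupta [15] showed that, for local beam-splitter cloners, fidelity witnesses cannot certify genuine entanglement in even two copies of a GHZ or W state. They left open what other local maps and other witnesses allow.

Here we treat all local machines with qubit outputs. A positive operator is \emph{biseparable} if it is a sum of terms $\pr\xi$, each $\xi$ being a product across some cut. Otherwise it is \emph{genuinely multipartite entangled} (GME). Let $N\ge2$ parties share a state $\rho$ on a finite-dimensional space $H_1\otimes\dots\otimes H_N$. Each party applies a channel with $n\ge2$ output qubits, without communication, shared randomness or post-selection. A \emph{copy} consists of one output qubit from each party. We say that $\rho$ has been \emph{$n$-broadcast} if
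\begin{enumerate}
\item[(B1)] every set of output qubits which contains a copy is GME, each qubit counting as a separate subsystem, and
\item[(B2)] the $n$ qubits of each party are fully separable.
\end{enumerate}
In particular there are then $n$ disjoint GME copies. The outputs are qubits, as in [4,14,15]. With a third level one could get GME copies trivially, by sending an input qubit to a random output and flagging the others as empty.

In Section 2 we $n$-broadcast all W-type states with one machine, for all $N$ and $n$. The case $N=n=3$ achieves the goal of [14] with certainty. In Section 3 we find the criterion for a general state to be $n$-broadcast for every $n$. In Section 4 we show that all pure GME states satisfy it, and we evaluate it for Werner states. Our copies generally have low fidelity with the input, so there is no conflict with [5] or [15].

The biseparable operators form a closed convex cone. This cone is preserved by tensor products of completely positive maps, and the identity lies in its interior [16]. We also use the following known results.

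\head{Peres-Horodecki Theorem [17,18]:} A positive two-qubit operator is separable exactly when its partial transpose is positive semidefinite.

\head{Concurrence bounds [19,20]:} Let $\mathcal C$ be the concurrence, and let $J$ be the Choi state of a qubit channel $\Lambda$. Then $\mathcal C((\mathrm{id}\otimes\Lambda)\sigma)\le\mathcal C(J)\,\mathcal C(\sigma)$ for every two-qubit state $\sigma$. Every state of qubits $R,Q_1,\dots,Q_n$ obeys $\sum_k\mathcal C(RQ_k)^2\le1$.

\head{Squashed entanglement [21-24]:} In finite dimensions the squashed entanglement $E_{sq}$ is nonnegative, continuous and invariant under local unitaries. It vanishes only on separable states, and it obeys $\sum_kE_{sq}(R:Q_k)\le\log\dim R$.

\section{Deterministic Copying and Broadcasting of W-type states}
Let the parties share
\begin{equation}
\ket X=\sum_{j=1}^N\alpha_j\ket{e_j},\qquad \sum_j|\alpha_j|^2=1,\qquad\alpha_j\ne0, \label{W}
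\end{equation}
where $\ket{e_j}$ has qubit $j$ in $\ket1$ and the others in $\ket0$. For $0<p<1$ put
\begin{equation}
\ket{s_\pm}=\sqrt{1-p}\,\ket0\pm\sqrt p\,\ket1,\quad
\ket{E_n}=\frac{\ket{s_+}^{\otimes n}+\ket{s_-}^{\otimes n}}2,\quad
\ket{O_n}=\frac{\ket{s_+}^{\otimes n}-\ket{s_-}^{\otimes n}}2 .
\end{equation}
The vectors $E_n$ and $O_n$ are the parts of $\ket{s_+}^{\otimes n}$ with an even and an odd number of ones. They are orthogonal and permutation symmetric, $\|E_n\|^2+\|O_n\|^2=1$, and
\begin{equation}
\omega:=\pr{E_n}+\pr{O_n}=\tfrac12\pr{s_+}^{\otimes n}+\tfrac12\pr{s_-}^{\otimes n} \label{omega}
\end{equation}
is fully separable. Each party applies the isometry
\begin{equation}
\ket0\longrightarrow\ket0^{\otimes n}\ket\uparrow,\qquad
\ket1\longrightarrow\ket{O_n}\ket\uparrow+\ket{E_n}\ket\downarrow \label{machine}
\end{equation}
and discards the machine, whose states $\ket\uparrow,\ket\downarrow$ are orthonormal.

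\head{Non-local outputs with one qubit per party:} Write $\eta=(1-p)^{n-1}$. The channel from the input to any single output qubit is
\begin{equation}
\pr0\to\pr0,\qquad\pr1\to(1-p)\pr0+p\pr1,\qquad\ket1\bra0\to\sqrt{p\eta}\,\ket1\bra0 .
\end{equation}
Take a set $J$ of $L\ge2$ parties. Its input state is $\pr{X_J}+(1-q)\pr{0\cdots0}$, where $\ket{X_J}=\sum_{j\in J}\alpha_j\ket{e_j}$ and $q=\|X_J\|^2$. One output qubit from each of these parties gives
\begin{equation}
\sigma_J=(1-pq)\pr{0\cdots0}+p\sum_{j\in J}|\alpha_j|^2\pr{e_j}
+p\eta\sum_{i\ne j\in J}\alpha_i\bar\alpha_j\ket{e_i}\bra{e_j}. \label{sigma}
\end{equation}
Suppose $\sigma_J=\sum\pr\xi$, with each $\xi$ a product across some cut. Each $\xi$ lies in the range of $\sigma_J$, so $\ket\xi=y_0\ket{0\cdots0}+\sum_{j\in J}\alpha_jy_j\ket{e_j}$. If $i$ and $j$ are on opposite sides of the cut, the amplitudes satisfy $\xi_{e_i}\xi_{e_j}=\xi_{0\cdots0}\,\xi_{e_i+e_j}=0$. Hence $y_i=0$ or $y_j=0$, and the Cauchy-Schwarz inequality gives
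\begin{equation}
\Big|\sum_{j\in J}y_j\Big|^2\le(L-1)\sum_{j\in J}|y_j|^2 .
\end{equation}
This is an inequality of the kind used for W states in [25]. Summing it over the decomposition yields $pL+p\eta L(L-1)\le pL(L-1)$, that is, $\eta\le(L-2)/(L-1)$.

Conversely, at $\eta=(L-2)/(L-1)$ the last two terms of (\ref{sigma}) add up to $\frac p{L-1}\sum_{k\in J}\pr{X_{J\setminus k}}$, and qubit $k$ factors out of the $k$-th term. Smaller values of $\eta$ arise by mixing with the diagonal part of $\sigma_J$. Thus
\begin{equation}
\sigma_J\text{ is GME}\iff\eta>\frac{L-2}{L-1}. \label{thr}
\end{equation}

\head{Larger non-local outputs:} Consider any state $\sigma$ of $L\ge2$ groups of qubits in which each group is supported on its symmetric subspace. Let a unit vector $\xi$ in the range of $\sigma$ be a product across a cut which separates two qubits $x,y$ of one group. In $\xi$ these two qubits have a reduced state $\mu_x\otimes\mu_y$, on which the swap has expectation $1$. So $\tr(\mu_x\mu_y)=1$, and $\mu_x$ is pure. By symmetry all qubits of that group are pure, so the whole group factors out of $\xi$.

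Every biseparable vector in the range is therefore a product across a cut which splits no group. Consequently, if $\sigma$ is biseparable, it stays so when all but one qubit of each group are traced out. We have proved:

\head{Lemma:} \emph{If each of $L\ge2$ groups of qubits is supported on its symmetric subspace, and the reduced state of one qubit per group is GME, then the state of all the qubits is GME.}

\medskip
The output of (\ref{machine}) is supported on the symmetric subspace, and so is every subset of it. Hence the Lemma applies.

\head{Local outputs:} The input of party $j$ is diagonal, so its output is
\begin{equation}
(1-|\alpha_j|^2)\pr0^{\otimes n}+|\alpha_j|^2\omega ,
\end{equation}
which is fully separable by (\ref{omega}).

\head{Amount of entanglement:} The input state of parties $i,j$ has concurrence $\mathcal C_{ij}=2|\alpha_i\alpha_j|$. By (\ref{sigma}) with $L=2$, each of their $n^2$ output pairs has concurrence $p\eta\,\mathcal C_{ij}$. For $p=1/(n(N-1))$ we have
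\[
\eta\ge1-(n-1)p>\frac{N-2}{N-1}\qquad\text{and}\qquad\eta\ge(1-1/n)^{n-1}>1/e .
\]
For comparison take arbitrary local machines, and let $c_{j,k}$ be the concurrence of the Choi state of the channel from party $j$'s input to its $k$-th output. By the concurrence bounds, the $k$-th pair of $i$ and $j$ has concurrence at most $c_{i,k}c_{j,k}\mathcal C_{ij}$, and $\sum_kc_{j,k}^2\le1$. Hence $\sum_kc_{i,k}c_{j,k}\le1$, and some pair has concurrence at most $\mathcal C_{ij}/n$.

Since the threshold in (\ref{thr}) increases with $L$, we arrive at the following result.

\head{Theorem 1:} \emph{Apply the machine (\ref{machine}) to each qubit of any state (\ref{W}). The $n$ qubits of each party are fully separable. All sets of output qubits which involve at least two parties are GME if and only if}
\[
(1-p)^{n-1}>\frac{N-2}{N-1}.
\]
\emph{This holds for $p=1/(n(N-1))$, and every pair shared by parties $i$ and $j$ then has concurrence above $\mathcal C_{ij}/(e(N-1)n)$. No local machines give all these pairs concurrence above $\mathcal C_{ij}/n$.}

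\medskip
For three parties with three qubits each, take $p=1/4$, so that $\eta=9/16>1/2$. All $490$ sets of qubits which involve two or more parties are then GME. Table 1 compares this with [14].

\begin{center}
{\bf TABLE 1:} Three parties and nine output qubits\\[4pt]
\begin{tabular}{|l|c|c|}
\hline & Protocol of [14] & Machine (\ref{machine})\\
\hline Probability of the output & $8/243$ & $1$\\
\hline Rounds of messages & two & none\\
\hline Five-qubit sets treated & one & all $126$, each GME\\
\hline Local outputs & entangled & fully separable\\
\hline
\end{tabular}
\end{center}

\section{Local Copying of general states and a Broadcasting Criterion}
Now let $\rho$ be any state, with one-party marginals $\rho_j$. The machines may depend on $\rho$. For an operator $C$ on $H_j$ define a map with qubit output,
\begin{equation}
\Phi_C(Y)=\sum_{a,b\in\{0,1\}}\tr\big(C^aY(C^\dagger)^b\big)\ket a\bra b ,\qquad C^0=I.
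\end{equation}
It is completely positive, since it equals $\tr_{H_j}(VYV^\dagger)$ with $V=\ket0\otimes I+\ket1\otimes C$. For $\mathbf C=(C_1,\dots,C_N)$ put
\begin{equation}
M_\rho(\mathbf C)=(\Phi_{C_1}\otimes\dots\otimes\Phi_{C_N})(\rho).
\end{equation}
This positive $N$-qubit operator is a matrix of moments of the kind used to detect entanglement in [26,27]. We show that it decides whether $\rho$ can be broadcast without limit.

\head{The machine:} Suppose $M_\rho(\mathbf C)$ is GME. Replacing $C_j$ by $\lambda C_j+\mu I$ with $\lambda\ne0$ conjugates qubit $j$ by an invertible matrix, which preserves this property. So we may assume $\tr(C_j\rho_j)=0$. Then $\tr(C_j\rho_jC_j^\dagger)>0$, since otherwise qubit $j$ of $M_\rho(\mathbf C)$ would be in $\ket0$. After rescaling,
\begin{equation}
\tr(C_j\rho_j)=0,\qquad\tr(C_j\rho_jC_j^\dagger)=1. \label{norm}
\end{equation}
Fix $j$, write $C=C_j$, and note that $\|C\|\ge1$. Define
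\begin{equation}
K=\ket{E_n}\otimes I+\ket{O_n}\otimes C,\qquad\kappa=\|E_n\|^2+\|O_n\|^2\|C\|^2,\qquad Z=I-K^\dagger K/\kappa .
\end{equation}
Since $K^\dagger K=\|E_n\|^2I+\|O_n\|^2C^\dagger C$, we have $Z\ge0$. Party $j$ applies
\begin{equation}
\Lambda_j(Y)=\kappa^{-1}\tr_{H_j}(KYK^\dagger)+\tr(ZY)\,\pr0^{\otimes n}. \label{gen}
\end{equation}
This map is completely positive and trace preserving, and its outputs are supported on the symmetric subspace. We take $p\le1/2$. Then $\|O_n\|^2=\frac12(1-(1-2p)^n)\le np$, so
\begin{equation}
0\le\kappa-1\le np\|C\|^2,\qquad\|Z\|\le np\|C\|^2 . \label{small}
\end{equation}

\head{Non-local outputs:} Separating one qubit from the others,
\[
\ket{E_n}=\sqrt{1-p}\,\ket0\ket{E_{n-1}}+\sqrt p\,\ket1\ket{O_{n-1}},\qquad
\ket{O_n}=\sqrt{1-p}\,\ket0\ket{O_{n-1}}+\sqrt p\,\ket1\ket{E_{n-1}} .
\]
Let $\Lambda_j'$ be the channel to one output qubit, let $F=\mathrm{diag}((1-p)^{-1/2},p^{-1/2})$, and let $\delta=\|O_{n-1}\|^2\le np$. Since $E_{n-1}\perp O_{n-1}$,
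\begin{equation}
F\Lambda'_j(Y)F=\frac{(1-\delta)\,\Phi_C(Y)+\delta\,\sigma_x\Phi_C(Y)\sigma_x}{\kappa}+\frac{\tr(ZY)}{1-p}\pr0 . \label{filter}
\end{equation}
The matrix $F$ is only a tool of the proof, and the parties do not apply it. By (\ref{small}), the map (\ref{filter}) differs from $\Phi_C$ by $O(np)$, with a constant independent of $n$. The state $\sigma$ of any copy thus satisfies
\begin{equation}
F^{\otimes N}\sigma F^{\otimes N}=M_\rho(\mathbf C)+O(np).
\end{equation}
The biseparable cone is closed, so $\sigma$ is GME once $np$ is below a positive constant which depends only on $\rho$ and $\mathbf C$. The Lemma then gives (B1).

\head{Local outputs:} By (\ref{norm}), $\tr_{H_j}(K\rho_jK^\dagger)=\omega$. So $\Lambda_j(\rho_j)$ is a mixture of $\omega$ and $\pr0^{\otimes n}$, which gives (B2).

\head{Arbitrary machines:} For the converse, suppose that $M_\rho(\mathbf C)$ is biseparable for all $\mathbf C$. Let $d_j=\dim H_j$ and $D=\prod_jd_j$, fix $0<\epsilon\le1$, and put $\rho_\epsilon=(1-\epsilon)\rho+\epsilon I/D$. Assume, for a contradiction, that for arbitrarily large $n$ some local machines turn $\rho_\epsilon$ into $n$ disjoint GME copies.

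We first use the idea, familiar from [28], that most outputs of a machine with many outputs are nearly classical. Let $J_{j,k}$ be the Choi state of the channel from party $j$'s input to its qubit in copy $k$. Then $\sum_{j,k}E_{sq}(J_{j,k})\le\log D$, so some $k$ has
\begin{equation}
\sum_jE_{sq}(J_{j,k})\le\frac{\log D}n . \label{sq}
\end{equation}
Call the channels of this copy $\Gamma_{j,n}$. The state $T_{j,n}=\Gamma_{j,n}(I/d_j)$ is invertible, since otherwise $\Gamma_{j,n}$ would always output the same pure state and the copy would not be GME. Rotate the outputs so that $T_{j,n}=\mathrm{diag}(1-t_{j,n},t_{j,n})$ with $0<t_{j,n}\le\frac12$, and define
\[
\Psi_{j,n}(Y)=T_{j,n}^{-1/2}\,\Gamma_{j,n}(Y)\,T_{j,n}^{-1/2}.
\]
The operators $(\bigotimes_j\Psi_{j,n})(\rho_\epsilon)$ are GME. The maps $\Psi_{j,n}$ are completely positive and send $I/d_j$ to $I$, so they lie in a compact set. Along a subsequence, $\Psi_{j,n}\to\Psi_j$, $\Gamma_{j,n}\to\Gamma_j$ and $t_{j,n}\to t_j$ for all $j$. By (\ref{sq}) each $\Gamma_j$ has a separable Choi state, so it is entanglement breaking. We show that $\Omega=(\bigotimes_j\Psi_j)(\rho)$ is biseparable.

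If $t_j>0$ for some $j$, then $\Psi_j$ is $\Gamma_j$ followed by conjugation with a fixed matrix. In this case $\Omega$ is separable between party $j$ and the rest.

Otherwise all $t_j$ vanish. Trace preservation of $\Gamma_{j,n}$ reads
\[
(1-t_{j,n})\bra0\Psi_{j,n}(Y)\ket0+t_{j,n}\bra1\Psi_{j,n}(Y)\ket1=\tr Y,
\]
so $\bra0\Psi_j(Y)\ket0=\tr Y$. In a Stinespring form $\Psi_j(Y)=\sum_{a,b}\tr(V_aYV_b^\dagger)\ket a\bra b$, this says $V_0^\dagger V_0=I$. With $C_j=V_0^\dagger V_1$ and $P_j=V_1^\dagger(I-V_0V_0^\dagger)V_1\ge0$ we get
\begin{equation}
\Psi_j(Y)=\Phi_{C_j}(Y)+\tr(P_jY)\pr1 .
\end{equation}
On expanding the tensor product, $\Omega$ becomes $M_\rho(\mathbf C)$ plus positive terms in each of which some qubit is in $\ket1$. All of these are biseparable.

In both cases $(\bigotimes_j\Psi_j)(\rho_\epsilon)=(1-\epsilon)\Omega+\epsilon I$ is an interior point of the biseparable cone. It cannot be a limit of GME operators, and this is the contradiction. We have proved:

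\head{Theorem 2:} \emph{(a) If $M_\rho(\mathbf C)$ is GME for some $\mathbf C$, then $\rho$ can be $n$-broadcast for every $n$.}

\noindent\emph{(b) If there is no such $\mathbf C$, then for every $0<\epsilon\le1$ the number of disjoint GME copies which local machines can make from $(1-\epsilon)\rho+\epsilon I/D$ is bounded. This holds even for asymmetric machines and without condition (B2).}

\medskip
The states with no such $\mathbf C$ form a closed convex set, and each interior point of this set has the form covered by (b). The theorem therefore decides every state except those on the boundary of this set, which has measure zero.

\section{Broadcasting of Pure states and of Mixed states}
\head{Pure states:} Let $\ket\psi$ be GME. For $z_j\in\mathbb C^{d_j}$ write $\bra{z_j}=\sum_iz_{j,i}\bra i$, and consider the polynomial
\[
f(z_1,\dots,z_N)=(\bra{z_1}\otimes\dots\otimes\bra{z_N})\ket\psi .
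\]
It is homogeneous of degree one in each block $z_j$. In a factorization of $f$ the factors are homogeneous in each block, so each block occurs in exactly one factor. A nontrivial factorization would thus make $\psi$ a product across a cut. Hence $f$ is irreducible.

For each $j$ choose a nonzero partial derivative $f_j$ of $f$ with respect to a coordinate of $z_j$. Each $f_j$ has smaller degree than $f$, so the irreducible $f$ does not divide $f_1\cdots f_N$. By Hilbert's Nullstellensatz there is a point at which $f=0$ and all $f_j\ne0$. At this point the vectors
\[
\ket{\chi_j}=\Big(\bigotimes_{i\ne j}\bra{z_i}\Big)\ket\psi\in H_j
\]
are nonzero, because $f_j$ is a component of $\chi_j$.

Take $C_j=\ket{\chi_j}\bra{z_j}$, and for $x\in\{0,1\}^N$ put $\psi_x=(\bigotimes_jC_j^{x_j})\psi$. For $\lambda>0$,
\[
\bra xM_\psi(\lambda\mathbf C)\ket y=\lambda^{|x|+|y|}\langle\psi_y|\psi_x\rangle,
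\]
where $|x|$ is the number of ones in $x$. Since $f=0$, we have $\psi_{1\cdots1}=0$. Every $x$ with $|x|=N-1$ gives the same vector $\psi_x=\chi_1\otimes\dots\otimes\chi_N$. Therefore
\begin{equation}
\lim_{\lambda\to\infty}\lambda^{-2(N-1)}M_\psi(\lambda\mathbf C)=\Big(\prod_j\|\chi_j\|^2\Big)\pr{\overline W},\qquad
\ket{\overline W}=\sum_{|x|=N-1}\ket x . \label{limit}
\end{equation}
The vector $\overline W$ is a W state with all bits flipped, so it is GME. Hence $M_\psi(\lambda\mathbf C)$ is GME for some finite $\lambda$, and so is $M_\rho(\lambda\mathbf C)$ for all $\rho$ near $\pr\psi$. A biseparable input, on the other hand, gives only biseparable copies. Theorem 2(a) now yields:

\head{Theorem 3:} \emph{A pure state of any number of parties, in any finite dimensions, can be $n$-broadcast for every $n$ if and only if it is GME. Each pure GME state has a neighbourhood, independent of $n$, in which every state can be $n$-broadcast for every $n$.}

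\medskip
This covers the GHZ, W and cluster states considered in [15]. For the GHZ state one may take $\bra{z_j}=\bra0+\bra1$ for $j<N$ and $\bra{z_N}=\bra0-\bra1$. The limit (\ref{limit}) is modelled on the theorem of Christandl, Gesmundo and Zuiddam [29] that every pure GME state can be brought arbitrarily close to a W state by local filters. Such filters succeed only with some probability, whereas the machine (\ref{gen}) is deterministic.

\head{Werner states:} Let
\[
\rho_v=v\pr{\psi^-}+(1-v)I/4,
\]
where $\psi^-$ is the singlet and $0<v\le1$. Put $\varphi=(1+\sqrt5)/2$ and $g=1/\varphi=\varphi-1$. With $\tau=\frac12\tr$,
\begin{equation}
\tr\big(\rho_v\,P\otimes Q\big)=(1+v)\tau(P)\tau(Q)-v\,\tau(PQ). \label{wer}
\end{equation}
If $C_1$ or $C_2$ is a multiple of $I$, then $M=M_{\rho_v}(\mathbf C)$ is a product. Otherwise, by shifting and rescaling, we may take $C_1=A$ and $C_2=B^\dagger$, where $A=\mathbf a\cdot\boldsymbol\sigma$, $B=\mathbf b\cdot\boldsymbol\sigma$, and $\mathbf a,\mathbf b$ are unit vectors in $\mathbb C^3$. By (\ref{wer}), the partial transpose of $M$ has entries
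\begin{equation}
\bra{kl}M^{T_2}\ket{k'l'}=(1+v)\delta_{kk'}\delta_{ll'}-v\,\tau\big((A^{k'}B^{l'})^\dagger A^kB^l\big).
\end{equation}
Let $G$ be the Gram matrix of $I,A,B,AB$ for the inner product $\tau(P^\dagger Q)$. By the Peres-Horodecki theorem, $M$ is entangled exactly when the largest eigenvalue of $G$ exceeds $1+1/v$.

For $A=B^\dagger=\sqrt2\,\ket0\bra1$, the Gram matrix of $I$ and $AB$ is $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, with largest eigenvalue $\varphi^2=1+1/g$. So this $M$ is entangled whenever $v>g$.

We now show that $G\le\varphi^2I$ for all $A$ and $B$. Dot products below are bilinear. Put $u=\mathbf a\cdot\mathbf b$, $w=\bar{\mathbf a}\cdot\mathbf b$ and $r=|w|$. We have
\[
AB=uI+i(\mathbf a\times\mathbf b)\cdot\boldsymbol\sigma,\qquad
\|\mathbf a\times\mathbf b\|^2=1-r^2,\qquad
\|\mathbf b\times\bar{\mathbf a}\|^2=\|\bar{\mathbf b}\times\mathbf a\|^2=1-|u|^2 .
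\]
Hence
\begin{equation}
G=\begin{pmatrix}1&0&0&u\\0&1&w&h_1\\0&\bar w&1&h_2\\\bar u&\bar h_1&\bar h_2&1+|u|^2-r^2\end{pmatrix},\qquad
\begin{aligned}
h_1&=i\,\bar{\mathbf a}\cdot(\mathbf a\times\mathbf b)=i\,\mathbf a\cdot(\mathbf b\times\bar{\mathbf a}),\\
h_2&=i\,\bar{\mathbf b}\cdot(\mathbf a\times\mathbf b)=i\,\mathbf b\cdot(\bar{\mathbf b}\times\mathbf a).
\end{aligned}
\end{equation}
The two expressions for each $h_k$ give $|h_k|^2\le m:=\min(1-|u|^2,1-r^2)$.

The upper left $3\times3$ block of $\varphi^2I-G$ is the direct sum of the number $\varphi$ and a $2\times2$ matrix with eigenvalues $\varphi\pm r$, so it is positive definite. Its Schur complement $S$ satisfies
\begin{equation}
S\ge\varphi-|u|^2+r^2-\frac{|u|^2}\varphi-\frac{2m}{\varphi-r}\ \ge\ \varphi m+r^2-\frac{2m}{\varphi-r},
\end{equation}
where we used $1+1/\varphi=\varphi$ and $1-|u|^2\ge m$. The last expression is affine in $m\in[0,1-r^2]$, so it is enough to check the two end points. At $m=0$ it equals $r^2\ge0$. At $m=1-r^2$, after multiplication by $\varphi-r$, it becomes
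\begin{equation}
g-\varphi r+r^2+gr^3=\frac g4(r+1)(2r-1)^2+\Big[r^2-\Big(1+\frac g4\Big)r+\frac{3g}4\Big].
\end{equation}
The quadratic in brackets has discriminant $(1+g/4)^2-3g<1.34-1.85<0$, so it is positive. Thus $S\ge0$ and $G\le\varphi^2I$.

It follows that $M_{\rho_g}(\mathbf C)$ is separable for every $\mathbf C$. For $v<g$ the state $\rho_v$ is a proper mixture of $\rho_g$ and $I/4$, so Theorem 2 gives:

\head{Theorem 4:} \emph{If $v>(\sqrt5-1)/2$, the Werner state $\rho_v$ can be $n$-broadcast for every $n$. If $v<(\sqrt5-1)/2$, local machines can make only a bounded number of disjoint entangled qubit pairs from it.}

\medskip
By comparison, local B-H machines multiply $v$ by $4/9$, so they need $v>3/4$ even for two copies [8]. Since $\rho_v$ is entangled for $v>1/3$, Theorem 3 does not extend to all mixed states. Our threshold corresponds to the singlet fidelity $0.714$ above which Yu and Eberly [30] found that Werner states stay entangled under amplitude damping. Theorem 4 shows that no other local machine improves on this value, and that separable local outputs do not raise it.

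\head{Mixed states with post-selection:} Finally we allow one heralded step, in the spirit of [13,14]. Let $\rho$ be any GME state of $N$ qubits, and let each party apply the filter $F_\theta=\mathrm{diag}(1,\theta)$ with $0<\theta<1$. For $C=\theta^{-1}\ket0\bra1$,
\[
\Phi_C(F_\theta YF_\theta)=Y+\theta^2\bra1Y\ket1\,\pr0 .
\]
So the moment matrix of the unnormalized filtered state tends to $\rho$ as $\theta\to0$, and it is GME for some fixed $\theta>0$. Theorem 2(a) gives:

\head{Corollary:} \emph{Every GME state of $N$ qubits, pure or mixed, can be $n$-broadcast for every $n$ after one round of local filtering, whose success probability is positive and independent of $n$.}

\section{Conclusion}
Genuine entanglement of a pure state can always be spread over arbitrarily many sets of qubits by deterministic local operations, with no entanglement left inside any party's own outputs. For W-type states one machine, independent of the amplitudes, makes every non-local set genuinely entangled, including all five-qubit sets in the setting of [14]. No messages are sent, so the encrypted exchange of that protocol is not needed. We make no cryptographic claim about the output.

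The copies become weakly entangled as $n$ grows. For pairs this is unavoidable, and Theorem 1 attains the best possible order $1/n$ at fixed $N$. For mixed states, Theorem 2 reduces unlimited broadcasting to a choice of one operator per party. The boundary cases of that theorem, such as the Werner state with $v=(\sqrt5-1)/2$, and the exact thresholds at finite $n$ remain open.

\section{References}
\noindent
$[1]$ W.K. Wootters, W.H. Zurek, Nature 299 (1982) 802.\\
$[2]$ V. Bu\v zek, M. Hillery, Phys. Rev. A 54 (1996) 1844.\\
$[3]$ N. Gisin, S. Massar, Phys. Rev. Lett. 79 (1997) 2153.\\
$[4]$ V. Bu\v zek, V. Vedral, M.B. Plenio, P.L. Knight, M. Hillery, Phys. Rev. A 55 (1997) 3327.\\
$[5]$ S. Bandyopadhyay, G. Kar, Phys. Rev. A 60 (1999) 3296.\\
$[6]$ I. Ghiu, Phys. Rev. A 67 (2003) 012323.\\
$[7]$ S. Adhikari, B.S. Choudhury, I. Chakrabarty, J. Phys. A 39 (2006) 8439.\\
$[8]$ S. Chatterjee, Sk Sazim, I. Chakrabarty, arXiv:1411.4397.\\
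$[9]$ A. Jain, I. Chakrabarty, S. Chatterjee, arXiv:1702.02123.\\
$[10]$ D. Bru\ss, arXiv:quant-ph/9902023.\\
$[11]$ T. Mondal, K. Sen, C. Srivastava, U. Sen, arXiv:2307.10961.\\
$[12]$ Z.-Y. Tong, L.-M. Kuang, arXiv:quant-ph/0005070.\\
$[13]$ S. Adhikari, B.S. Choudhury, Phys. Rev. A 74 (2006) 032323.\\
$[14]$ I. Chakrabarty, B.S. Choudhury, arXiv:0804.2568.\\
$[15]$ P. Roy, W.J. Munro, S. Gupta, arXiv:2607.14864.\\
$[16]$ K. \.Zyczkowski, P. Horodecki, A. Sanpera, M. Lewenstein, Phys. Rev. A 58 (1998) 883.\\
$[17]$ A. Peres, Phys. Rev. Lett. 77 (1996) 1413.\\
$[18]$ M. Horodecki, P. Horodecki, R. Horodecki, Phys. Lett. A 223 (1996) 1.\\
$[19]$ T. Konrad, F. de Melo, M. Tiersch, C. Kasztelan, A. Arag\~ao, A. Buchleitner, Nature Phys. 4 (2008) 99.\\
$[20]$ T.J. Osborne, F. Verstraete, Phys. Rev. Lett. 96 (2006) 220503.\\
$[21]$ M. Christandl, A. Winter, J. Math. Phys. 45 (2004) 829.\\
$[22]$ M. Koashi, A. Winter, Phys. Rev. A 69 (2004) 022309.\\
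$[23]$ R. Alicki, M. Fannes, J. Phys. A 37 (2004) L55.\\
$[24]$ F.G.S.L. Brand\~ao, M. Christandl, J. Yard, Commun. Math. Phys. 306 (2011) 805.\\
$[25]$ O. G\"uhne, M. Seevinck, New J. Phys. 12 (2010) 053002.\\
$[26]$ E. Shchukin, W. Vogel, Phys. Rev. Lett. 95 (2005) 230502.\\
$[27]$ A. Miranowicz, M. Piani, P. Horodecki, R. Horodecki, Phys. Rev. A 80 (2009) 052303.\\
$[28]$ F.G.S.L. Brand\~ao, M. Piani, P. Horodecki, Nature Commun. 6 (2015) 7908.\\
$[29]$ M. Christandl, F. Gesmundo, J. Zuiddam, arXiv:2212.01668.\\
$[30]$ T. Yu, J.H. Eberly, Quantum Inf. Comput. 7 (2007) 459.
\end{document}
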